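\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\area}{\operatorname{area}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Minimal surfaces of every genus via Brouwer's theorem]
{Minimal surfaces of every genus in Ricci-positive 3-spheres via Brouwer's fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

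\begin{abstract}
We give a short proof of A. Chu's theorem that, for each $g\geq1$, the 3-sphere carries a family of singular surfaces of genus at most $g$ that cannot be pinched to lower genus. The family is defined by one formula on a convex polytope, and a member that keeps its genus is found as a Brouwer fixed point.

As in Chu's work, min-max theory then yields an embedded minimal surface of each genus, with area at most twice the first Simon--Smith width, in any 3-sphere of positive Ricci curvature.
\end{abstract}
\maketitle

\section{Introduction}

The topology of a space of surfaces can force the area functional to have critical points. For instance, Hatcher's description of the space of embedded spheres in $S^3$ \cite{Hat83} underlies the construction of four minimal spheres by Wang--Zhou \cite{WZ23}. In positive genus, necks may close during a min-max procedure, and the resulting minimal surface may have less genus than intended.

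To control this loss, Chu--Li \cite{CL24} and Chu--Li--Wang \cite{CLW25} work with the set $\cS_{\leq g}$ of separating surfaces of genus at most $g$ that have finitely many singular points. They deform such surfaces by \emph{pinch-off processes}, which are built from isotopies, neck-pinches and the collapse of components to points. The definitions are recalled in \S\ref{sect:prelim}. The purpose of this paper is to give a simpler proof of the two main theorems of Chu \cite{Chu25}. The first is topological.

\begin{thm}\label{thm:topo}
For each $g\geq1$ there is a Simon--Smith family $\Psi:Y\to\cS_{\leq g}$ in $S^3$, with $\dim Y=2g+3$, that no deformation via pinch-off processes carries into $\cS_{\leq g-1}$.
\end{thm}

The \emph{first Simon--Smith width} $\sigma_1$ of a Riemannian 3-sphere is the infimum, over sweepouts by smoothly varying embedded spheres, of the largest area in the sweepout.

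\begin{thm}\label{thm:minimal}
Let $S^3$ carry a metric of positive Ricci curvature. For each $g\geq0$ it contains an orientable embedded minimal surface of genus $g$ and area at most $2\sigma_1$.
\end{thm}

Existence in genus $0$ is due to Simon--Smith \cite{Smi82}, and in genus $1$ to White \cite{Whi89}. See \cite{CL24,LW24,CLW26} for multiplicity results in genus $1$ and $2$. For general $g$ the only proof we know is that of \cite{Chu25}, which also reports independent results of D. Ketover that we have not seen.

Chu glues handles into a 5-sweepout to get a family over $\mathbb{RP}^5\times B^{2g-2}$. His argument starts from the fact that no 5-sweepout has genus $0$, which rests on the solution of the Willmore conjecture \cite{MN14}. It then uses cap products and deformation retractions to extract a $(2g-3)$-cycle, and shows that this cycle is non-trivial in a finite space of pairs of subgroups of $\mathbb Z_2^g$. None of these steps is needed here. Our proof of Theorem \ref{thm:topo} uses no min-max theory, and only textbook topology and integral geometry. For Theorem \ref{thm:minimal} we quote the same three analytic results as Chu, stated in \S\ref{sect:quoted}.

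Several ideas come from \cite{Chu25}: opening the intersection of two spheres with a trigonometric polynomial, the simplex of its roots, detecting genus by linking numbers, and narrowing the angle between the spheres to bound the area. Following loops through the spacetime complement goes back to Chu--Sun \cite{ChuSun} and \cite[\S9]{CL24}. Our fixed point map is the usual device for deriving statements of Poincar\'e--Miranda and Knaster--Kuratowski--Mazurkiewicz type from Brouwer's theorem (compare \cite{KKM29,Nas51}). The new ingredients are a family with convex parameter space, the mean angle of Proposition \ref{prop:angle}, and the labelling of a loop by its first non-zero winding number.

\subsection{Sketch of proof for Theorem \ref{thm:topo}}
We take $Y=[-1,1]^2\times\Delta^{2g+1}$. Each side of a typical member of $\Psi$ consists of two halves joined by necks numbered $0,\dots,g$. The simplex records the widths of these $2g+2$ necks. The square moves the surface, so that along each of its edges one of the four halves is empty.

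Given a deformation, we assign to every neck a non-negative score, which vanishes if the neck is closed. A loop that survives the deformation gives a score to the first of the necks $1,\dots,g$ that it crosses algebraically. Where there is no such loop, we choose components of the final complement continuously and trace them back to time $0$. They then have a well-defined mean position, measured by an angle. The two parameters of the square are used to force this position into a neck, and then either neck $0$ or the other open necks on that side receive a score.

Brouwer's theorem gives a parameter at which all scores are positive. There the scores of the necks $1,\dots,g$ can only come from loops. So $g$ independent loops survive on each side, and the final surface has genus at least $g$.

\subsection{Sketch of proof for Theorem \ref{thm:minimal}}
Every member of $\Psi$ can be made close in area to a union of two nearly parallel round spheres. We identify parallel round spheres with the leaves of an almost optimal foliation, and apply the min-max theorem of \cite{CLW25} as it stands.

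\subsection{Organization}
Definitions and quoted results are in \S\ref{sect:prelim}, and two lemmas about loops are in \S\ref{sect:loops}. The theorems are proved in \S\ref{sect:topo} and \S\ref{sect:minimal}, assuming two propositions whose proofs occupy \S\ref{sect:family} and \S\ref{sect:angle}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Singular surfaces}
We use the definitions of \cite[\S2]{Chu25}.

\begin{defn}
A \emph{punctate surface} is a closed set $S\subset S^3$ of finite area with two properties. First, $S\setminus P$ is a smooth orientable embedded surface for some finite $P\subset S$. Second, if $S'$ is the set of non-isolated points of $S$, then $S^3\setminus S'$ is a disjoint union of two open sets, each with boundary $S'$.

These two sets, less the isolated points of $S$, are the \emph{sides} of $S$. The \emph{genus} of $S$ is the supremum of the genera of compact subsurfaces of $S\setminus P$. We write $\cS$ for the set of punctate surfaces and $\cS_{\leq g}$ for those of genus at most $g$.
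\end{defn}

\begin{defn}\label{def:SS}
Let $X$ be a finite complex. A map $\Phi:X\to\cS$ is a \emph{Simon--Smith family} if:
\begin{enumerate}
\item the area of $\Phi(x)$ is continuous in $x$;
\item the set $\{(x,p):p\in\Phi(x)\}$ is closed in $X\times S^3$;
\item there are finite sets $P(x)\subset\Phi(x)$ of bounded cardinality such that $\Phi(x)\setminus P(x)$ is smooth, and $\Phi(x')\to\Phi(x)$ smoothly on compact subsets of $S^3\setminus P(x)$ as $x'\to x$.
\end{enumerate}
\end{defn}

By (2), a compact set that misses $\Phi(x)$ also misses $\Phi(x')$ for all nearby $x'$. We will often apply this to the images of paths and homotopies.

\begin{defn}
A \emph{pinch-off process} is a family $\{\Gamma(t)\}_{t\in[0,1]}$ in $\cS$ that moves by isotopy near every point of $[0,1]\times S^3$, with finitely many exceptions $(t,p)$, where $t>0$. At each exception, one of the following happens in a ball about $p$.
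\begin{itemize}
\item \emph{Surgery.} At time $t$ the surface becomes a double cone with vertex $p$, up to diffeomorphism. It then stays a double cone or splits into two smooth discs, and continues by isotopy.
\item \emph{Shrinking.} The surface misses the boundary of the ball. The part inside becomes the point $p$ at time $t$, and this point then moves smoothly.
\end{itemize}
A \emph{deformation via pinch-off processes} of $\Phi$ is a Simon--Smith family $H:[0,1]\times X\to\cS$ such that $H(0,\cdot)=\Phi$ and each $H(\cdot,x)$ is a pinch-off process.
\end{defn}

\subsection{From families to minimal surfaces}\label{sect:quoted}
The next three results are used only in \S\ref{sect:minimal}. In each of them $S^3$ has a fixed metric of positive Ricci curvature.

\begin{thm}[{\cite[Theorem 1.2]{CLW25}}]\label{thm:CLW}
Let $g\geq1$, and let $\Phi:X\to\cS_{\leq g}$ be a Simon--Smith family that no deformation via pinch-off processes carries into $\cS_{\leq g-1}$. Then there is an orientable embedded minimal surface of genus $g$ and area at most $\max_x\area(\Phi(x))$.
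\end{thm}

\begin{thm}[{\cite[Theorem 3.1]{HK19}}]\label{thm:HK}
There is a partition $\{\Sigma_t\}_{t\in[-1,1]}$ of $S^3$ in which $\Sigma_{\pm1}$ are one-dimensional graphs (finite unions of smooth arcs or points) and the other $\Sigma_t$ are embedded spheres forming a smooth foliation. The sphere $\Sigma_0$ is minimal, and $\area(\Sigma_t)\leq\area(\Sigma_0)=\sigma_1$ for all $t$.
\end{thm}

\begin{thm}[\cite{CS85}]\label{thm:CS}
The closed embedded minimal surfaces of a given genus form a compact set in the smooth topology.
\end{thm}

\subsection{A selection lemma}
The following is a standard kind of selection statement (compare \cite{Mic56,McC83}). We include the proof.

\begin{lem}\label{lem:select}
Let $Y$ be a compact polyhedron and $K$ a possibly infinite simplicial complex. Let $K_y\subset K$, $y\in Y$, be contractible subcomplexes such that $\{y:\tau\subset K_y\}$ is open for every simplex $\tau$ of $K$. Then there are continuous functions $\phi_v:Y\to[0,\infty)$, indexed by finitely many vertices $v$ of $K$, such that for every $y$ we have $\sum_v\phi_v(y)>0$ and the set $\{v:y\in\spt\phi_v\}$ spans a simplex of $K_y$.
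\end{lem}

\begin{proof}
For $k=-1,0,\dots,\dim Y$ we construct finite subcomplexes $L^k_y\subset K_y$ such that $L^k_{y'}\subset L^k_y$ whenever $y'$ is close enough to $y$. Put $L^{-1}_y=\emptyset$. Given $L^{k-1}$, choose for each $z\in Y$ a non-empty finite subcomplex $M_z\subset K_z$ that contains $L^{k-1}_z$ and in which $L_z^{k-1}$ contracts. Choose a closed neighborhood $N_z$ of $z$ such that $L^{k-1}_y\subset L^{k-1}_z$ and $M_z\subset K_y$ for $y\in N_z$. Keep finitely many $N_z$ whose interiors cover $Y$, and call them the $k$-th cover. Let $L^k_y$ be the union of the $M_z$ over the members $N_z$ of this cover that contain $y$. It has the required property because the $N_z$ are closed, and it contains $L^{k-1}_y$.

Triangulate $Y$ so finely that each simplex lies in a member of each cover. We define $s:Y\to K$ by induction over skeleta, with $s(y)\in L^k_y$ on the $k$-skeleton. If a $k$-simplex lies in the member $N_z$ of the $k$-th cover, then $s$ maps its boundary into $L^{k-1}_z$, so $s$ extends over it with values in $M_z$. This completes the induction, and $s(y)\in K_y$ for all $y$.

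The image of $s$ lies in a finite subcomplex, say with $n$ vertices. If $s_v$ are the barycentric coordinates of $s$, take $\phi_v=\max\{0,s_v-\frac1{2n}\}$.
\end{proof}

\section{Loops under a pinch-off process}\label{sect:loops}

\subsection{Going back in time}
Let $\{\Gamma(t)\}_{t\in[0,1]}$ be a pinch-off process that is also a Simon--Smith family. Its spacetime complement
$$W=\{(t,p)\in[0,1]\times S^3:p\notin\Gamma(t)\}$$
is open. We write $W[t]$ for its slice at time $t$, identified with $S^3\setminus\Gamma(t)$. Part (2) below is a relative form of an observation in \cite[\S9]{CL24}.

\begin{lem}\label{lem:back}
\begin{enumerate}
\item $W$ is a disjoint union of two open sets $W^\pm$ whose slices are the sides of the surfaces $\Gamma(t)$.
\item Every point of $W$ can be joined in $W$ to $W[0]$. Every path in $W$ with ends in $W[0]$ is homotopic in $W$, with ends fixed, to a path in $W[0]$.
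\end{enumerate}
\end{lem}

\begin{proof}
(1) Two points lie on the same side of $\Gamma(t)$ exactly when a generic path between them crosses $\Gamma(t)$ an even number of times. By Definition \ref{def:SS}, this parity is locally constant in $t$ and in the two points. So the sides can be labelled continuously over short time intervals, and hence over $[0,1]$.

(2) Let $\gamma$ be the point or path. Let $t_*$ be the infimum of the times $t'$ such that $\gamma$ can be deformed in $W$ into $\{t\leq t'\}$, with ends fixed in the case of a path. It suffices to show that the infimum is attained. Indeed, if $\gamma$ lies in $\{t\leq t_*\}$ and $t_*>0$, then by openness of $W$ we can replace $t$ by $\min\{t,t_*-\eta\}$ along $\gamma$ for small $\eta>0$, which is a contradiction.

We may assume $t_*<1$. Choose $t_1>t_*$ so that $(t_*,t_1]$ contains no exceptional time, and deform $\gamma$ into $\{t\leq t_1\}$. On $[t_*,t_1]$ the process is an isotopy, except that finitely many double cones present at time $t_*$ may split. Take $t_1$ close to $t_*$ and straighten the isotopy. Then the surface is stationary on $[t_*,t_1]$, except in the interiors of disjoint balls $U$ about these cones. Outside the balls, push the part of $\gamma$ above time $t_*$ vertically down to time $t_*$. After a perturbation, what remains above time $t_*$ consists of finitely many arcs, each lying in some $W_U=W\cap([t_*,t_1]\times U)$ and having its ends at time $t_*$.

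Any compact subset of $W_U$ can be pushed slightly forward in time, and then by the isotopy into the slice at time $t_1$. That slice is a ball cut along two disjoint discs. Hence $W_U$ has three components, each is simply connected, and each contains exactly one of the three components of $U\setminus\Gamma(t_*)$. So every remaining arc can be deformed into $W[t_*]$ with its ends fixed.
\end{proof}

\subsection{Linking numbers and genus}

\begin{lem}\label{lem:link}
Let $S\in\cS$ have sides $\Omega^\pm$, and let $\beta^\pm_1,\dots,\beta^\pm_g$ be loops in $\Omega^\pm$. If the matrix $L=(\lk(\beta^+_j,\beta^-_k))$ is non-singular, then $S$ has genus at least $g$.
\end{lem}

\begin{proof}
Orient $S\setminus P$ as the boundary of $\Omega^+$. For a 1-cycle $u$ on it, let $u^\pm$ be its push-offs into $\Omega^\pm$. Since $H_1(S^3\setminus P)=0$, the Mayer--Vietoris sequence shows that $u\mapsto(u^+,u^-)$ maps $H_1(S\setminus P)$ onto $H_1(\Omega^+)\oplus H_1(\Omega^-)$. Choose $u_j\mapsto(\beta_j^+,0)$ and $v_j\mapsto(0,\beta_j^-)$. Up to an overall sign, intersection numbers on $S\setminus P$ are given by Seifert's formula
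$$u\cdot v=\lk(u^+,v^-)-\lk(u^-,v^+).$$
So these $2g$ cycles have the non-singular intersection matrix $\pm\left(\begin{smallmatrix}0&L\\-L^{T}&0\end{smallmatrix}\right)$. A compact subsurface containing them has genus at least $g$.
\end{proof}

\section{Proof of Theorem \ref{thm:topo}}\label{sect:topo}

\subsection{A family on a convex polytope}
Write the points of the unit sphere $S^3\subset\R^2\times\C$ as $(x_1,x_2,\rho e^{i\alpha})$ with $\rho\geq0$. Let $Y=[-1,1]^2\times\Delta^{2g+1}$. Its points are $y=(a,r)$, where
$$a=(a^+,a^-),\qquad r=(r_0^+,r_0^-,\dots,r_g^+,r_g^-),$$
and the entries of $r$ are non-negative with sum $1$.

Starting at $0$, divide $\R/2\pi\mathbb Z$ into consecutive open arcs $J_0^+,J_0^-,\dots,J_g^+,J_g^-$ of lengths $2\pi r_j^\pm$. Some of them may be empty. Their midpoints $\alpha_j^\pm$ depend continuously on $r$. Put
$$b_j^\pm(\alpha)=\cos(\alpha-\alpha_j^\pm)-\cos(\pi r_j^\pm),\qquad T=(-1)^g\,b_0^+b_1^+\cdots b_g^+ .$$
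The function $b_j^\pm$ is positive on $J_j^\pm$, zero at its ends, and negative elsewhere. Hence $T$ vanishes exactly at the division points, and $\pm T>0$ on the arcs $J_j^\pm$. If all entries of $r$ are positive, the zeros of $T$ are simple.

Fix $\delta>0$ and $\epsilon\geq0$. Set
$$\xi^+=x_1-a^+,\qquad \xi^-=\delta(x_2-a^-),\qquad \kappa=\epsilon\max\{0,1-|a|^2\},$$
and define
\begin{equation}\label{eq:F}
F_y=(\xi^+)^2-(\xi^-)^2+\kappa\rho^2\,T(\alpha),\qquad \Psi(y)=\{F_y=0\},\qquad \Omega_y^\pm=\{\pm F_y>0\}.
\end{equation}

\begin{prop}\label{prop:family}
Give $S^3$ any smooth metric.
\begin{enumerate}
\item If $\epsilon>0$, then $\Psi$ is a Simon--Smith family in $\cS_{\leq g}$, and the sides of $\Psi(y)$ are $\Omega_y^\pm$.
\item If $\kappa$ and all entries of $r$ are positive, then $\Psi(y)$ is a closed connected $C^1$ surface of genus $g$.
\item The area of $\Psi(y)$ is continuous in $(y,\epsilon)\in Y\times[0,\infty)$.
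\end{enumerate}
\end{prop}

The proof is in \S\ref{sect:family}. For the rest of this section, $\delta$ and $\epsilon$ are arbitrary positive numbers.

\subsection{Winding numbers}
For $j=0,\dots,g$ define
$$f_j^\pm=\xi^\pm+i\rho\, b_j^\pm(\alpha):S^3\to\C .$$
These functions are jointly continuous in $y$ and the point of $S^3$. They count the passages of a loop through the necks.

\begin{lem}\label{lem:wind}
Fix $y$ and a sign $\pm$.
\begin{enumerate}
\item Suppose $p\in\Omega_y^\pm$ and $\xi^\pm(p)=0$. Then $\kappa>0$, and there is an index $k$ with $r_k^\pm>0$ such that $\Im f_j^\pm(p)$ is positive for $j=k$ and negative for $j\neq k$. In particular, no $f_j^\pm$ vanishes on $\Omega^\pm_y$.
\item For a loop $\beta$ in $\Omega_y^\pm$, let $c_j(\beta)$ be the winding number of $f_j^\pm\circ\beta$ about $0$. Then $c_0(\beta)+\dots+c_g(\beta)=0$. If $c_j(\beta)\neq0$, then $\kappa>0$ and $r_j^\pm>0$.
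\end{enumerate}
\end{lem}

\begin{proof}
(1) At $p$ we have $0<\pm F_y\leq\pm\kappa\rho^2T(\alpha)$. So $\kappa,\rho>0$ and $\alpha$ lies in some $J_k^\pm$.

(2) If $\kappa=0$, then $f_j^\pm\circ\beta$ misses the imaginary axis and all $c_j(\beta)$ vanish. Otherwise $\{\xi^\pm=0\}$ is a smooth sphere, and we may take $\beta$ transverse to it. Then $c_j(\beta)$ is the signed number of crossings of $f_j^\pm\circ\beta$ with the positive imaginary axis. By (1), each zero of $\xi^\pm\circ\beta$ contributes to exactly one $c_k$, and $r_k^\pm>0$ for that $k$. The signed number of all zeros of $\xi^\pm\circ\beta$ is $0$.
\end{proof}

\subsection{Surviving loops}
Let $H:[0,1]\times Y\to\cS$ be any deformation of $\Psi$ via pinch-off processes. We must find $y$ such that $H(1,y)$ has genus at least $g$.

Let $W_y=W_y^+\sqcup W_y^-$ be the spacetime complement of $H(\cdot,y)$, labelled so that $W_y^\pm[0]=\Omega_y^\pm$. A loop in $W_y[0]$ \emph{survives} if it is freely homotopic in $W_y$ to a loop in $W_y[1]$. For $j=1,\dots,g$, let $U_j^\pm$ be the set of $y$ for which some surviving loop $\beta$ in $\Omega_y^\pm$ has
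\begin{equation}\label{eq:pivot}
c_k(\beta)=0\quad\text{for }1\leq k<j,\qquad c_j(\beta)\neq0 .
\end{equation}
The loop, the homotopy and the winding numbers persist under small changes of $y$, so $U_j^\pm$ is open. By Lemma \ref{lem:wind},
\begin{equation}\label{eq:open}
\kappa>0\ \text{ and }\ r_j^\pm>0\quad\text{on }U_j^\pm .
\end{equation}
Let $Y_0$ be the closed set of parameters that lie in no $U_j^\pm$. For $y\in Y_0$ every surviving loop has $c_1=\dots=c_g=0$, and therefore also $c_0=0$. In \S\ref{sect:angle} we use this to average the argument of $f_0^\pm$, with the following result.

\begin{prop}\label{prop:angle}
There are continuous maps $\zeta^+,\zeta^-:Y\to\C$ such that for every $y\in Y_0$:
\begin{enumerate}
\item $\zeta^+(y)$ and $\zeta^-(y)$ are not both zero;
\item if $\zeta^\pm(y)\neq0$, then it is a positive multiple of $f_0^\pm(p)$ for some $p\in\Omega_y^\pm$.
\end{enumerate}
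\end{prop}

\subsection{Applying Brouwer's theorem}
Define continuous non-negative scores on $Y$ by
\begin{align*}
m_0^\pm&=r_0^\pm\max\{0,\Im\zeta^\pm\},\\
m_j^\pm&=r_j^\pm\Big(\max\{0,-\Im\zeta^\pm\}+\dist(y,Y\setminus U_j^\pm)\Big),\qquad j=1,\dots,g .
\end{align*}
Let $M$ be the largest of these $2g+2$ scores. Let $e$ be the vector with entries $e_j^\pm=M-m_j^\pm\geq0$, and let $E$ be the sum of its entries. With $\Pi:\R\to[-1,1]$ the nearest point projection, the map
$$(a^+,a^-,r)\longmapsto\Big(\Pi(a^++\Re\zeta^+),\ \Pi(a^-+\Re\zeta^-),\ \frac{r+e}{1+E}\Big)$$
is a continuous self-map of the convex polytope $Y$. Let $y=(a,r)$ be a fixed point.

\medskip\noindent\emph{Step 1: $\Re\zeta^+(y)=\Re\zeta^-(y)=0$.}
Fix a sign. The claim is clear if $|a^\pm|<1$. If $a^\pm=1$, the fixed point equation gives $\Re\zeta^\pm\geq0$. On the other hand $\kappa=0$, so $y\in Y_0$ by \eqref{eq:open}. Since $\Re f_0^\pm=\xi^\pm\leq0$ on $S^3$, Proposition \ref{prop:angle}(2) gives $\Re\zeta^\pm\leq0$. The case $a^\pm=-1$ is symmetric.

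\medskip\noindent\emph{Step 2: some score is positive.}
If $y\in U_j^\pm$, then $m_j^\pm>0$ by \eqref{eq:open}. Otherwise $y\in Y_0$. Then, for one of the signs, $\zeta^\pm(y)$ is a positive multiple of $f_0^\pm(p)$ with $p\in\Omega_y^\pm$. By Step 1, $\xi^\pm(p)=0$. Let $k$ be the index given by Lemma \ref{lem:wind}(1). Then $r_k^\pm>0$, and $\Im\zeta^\pm$ is positive if $k=0$ and negative if $k\geq1$. In both cases $m_k^\pm>0$.

\medskip\noindent\emph{Step 3: $y$ lies in every $U_j^\pm$.}
The fixed point equation for $r$ reads $e=Er$. Consider an entry whose score equals $M>0$. There $e$ vanishes and $r$ does not. So $E=0$, and all scores equal $M$. In particular all entries of $r$ are positive. From $m_0^\pm>0$ we get $\Im\zeta^\pm>0$ for both signs. Then $m_j^\pm>0$ forces $y\in U_j^\pm$ for $j=1,\dots,g$.

\medskip\noindent\emph{Step 4: $H(1,y)$ has genus at least $g$.}
By Step 3, \eqref{eq:open} and Proposition \ref{prop:family}(2), $\Psi(y)$ is a closed connected $C^1$ surface of genus $g$. By Mayer--Vietoris and Alexander duality, both spaces $H_1(\Omega_y^\pm;\Q)$ have dimension $g$, and the linking number pairs them perfectly.

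For each sign choose surviving loops $\beta_1^\pm,\dots,\beta_g^\pm$ in $\Omega_y^\pm$, with $\beta_j^\pm$ as in \eqref{eq:pivot}. The matrix $(c_k(\beta_j^\pm))_{1\leq j,k\leq g}$ is triangular with non-zero diagonal. So these loops form a basis of $H_1(\Omega_y^\pm;\Q)$, and the matrix $(\lk(\beta_j^+,\beta_k^-))$ is non-singular.

Each $\beta_j^\pm$ is homotopic in $W_y^\pm$ to a loop in the side $W_y^\pm[1]$ of $H(1,y)$. The resulting change in $\lk(\beta_j^+,\beta_k^-)$ is, up to sign, the intersection number of the two homotopies in $[0,1]\times S^3$. This is zero because $W_y^+$ and $W_y^-$ are disjoint. By Lemma \ref{lem:link}, $H(1,y)$ has genus at least $g$. Theorem \ref{thm:topo} follows. \qed

\section{Proof of Theorem \ref{thm:minimal}}\label{sect:minimal}

Areas in this section are measured in the given metric. For $g=0$ take the sphere $\Sigma_0$ of Theorem \ref{thm:HK}. From now on let $g\geq1$.

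\subsection{Straightening the foliation}
The foliation in Theorem \ref{thm:HK} may end in graphs rather than points. The next lemma corrects this at a small cost in area.

\begin{lem}\label{lem:straight}
For each $\eta>0$ there is a diffeomorphism $\varphi$ of $S^3$ such that $\area(\varphi(\{x_1=t\}))\leq\sigma_1+\eta$ for all $t$.
\end{lem}

\begin{proof}
Cover $\Sigma_{-1}\cup\Sigma_1$ by smooth embedded circles $C_1,\dots,C_n$, and fix a small $\tau>0$. For $\lambda\in(0,1)$, let $\pi_k$ be a diffeomorphism supported in the tube of radius $R_k$ about $C_k$ that, in Fermi coordinates, replaces the distance $s$ to $C_k$ by $h(s)$. We choose $h$ with
$$h(s)=\lambda s\ \text{ for }s\leq\tau R_k,\qquad h(s)\leq s,\qquad 0<h'\leq1+2\tau .$$
If $R_k$ is small, independently of $\lambda$, then $\pi_k$ is $(1+3\tau)$-Lipschitz and multiplies areas in the tube of radius $\tau R_k$ by at most $2\lambda$. Choose the radii so that also $\sum_{l>k}R_l<\tau R_k/2$. Let $N$ be the union of the open tubes of radii $\tau R_k/2$; it does not depend on $\lambda$. Then $\pi=\pi_1\circ\dots\circ\pi_n$ multiplies areas by at most $\Lambda=(1+3\tau)^{2n}$ everywhere, and by at most $2\lambda\Lambda$ in $N$.

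Choose $t_0<1$ so that the leaves $\Sigma_t$ with $|t|\leq t_0$ cover $S^3\setminus N$. The complement of these leaves consists of two balls, by Alexander's theorem, and diffeomorphisms of $S^2$ extend over the ball. So some diffeomorphism $\psi$ of $S^3$ takes $\{x_1=t\}$ to $\Sigma_t$ for $|t|\leq t_0$. The other sets $\psi(\{x_1=t\})$ lie in $N$ and have bounded area. Take $\varphi=\pi\circ\psi$, with first $\tau$ and then $\lambda$ small.
\end{proof}

\subsection{The area of $\Psi$}
Fix $\eta>0$. After pulling back the metric by $\varphi$, we may assume that every set $\{x_1=t\}$ has area at most $\sigma_1+\eta$. When $\epsilon=0$,
$$\Psi(y)=\{\xi^++\xi^-=0\}\cup\{\xi^+-\xi^-=0\}.$$
Each of these two sets is the image of some $\{x_1=t\}$ under a rotation through the angle $\pm\arctan\delta$. So we can fix $\delta>0$ such that all members have area at most $2\sigma_1+3\eta$ when $\epsilon=0$. By Proposition \ref{prop:family}(3) and the compactness of $Y$, all members have area at most $2\sigma_1+4\eta$ for some $\epsilon>0$.

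By \S\ref{sect:topo}, Theorem \ref{thm:CLW} applies to this family. It gives an orientable embedded minimal surface of genus $g$ and area at most $2\sigma_1+4\eta$. Now let $\eta\to0$ and apply Theorem \ref{thm:CS}. \qed

\section{Proof of Proposition \ref{prop:family}}\label{sect:family}

Let $C$ be the circle $\{\rho=0\}$. The function $\rho^2T(\alpha)$ is smooth off $C$, and it is $C^1$ on $S^3$ with zero differential along $C$. The function $F_y$ depends continuously on $(y,\epsilon)$, both in $C^0(S^3)$ and in $C^\infty_{\rm loc}(S^3\setminus C)$. Let $P(y)$ be the set of zeros of $F_y$ that lie on $C$ or are critical points. On $C$ we have $F_y=(\xi^++\xi^-)(\xi^+-\xi^-)$, so there are at most four zeros on $C$.

\subsection{The members of $\Psi$}
Suppose first that $\kappa=0$. Then $\Psi(y)$ is a union of two round spheres, either of which may be a point or empty. Off $C$, the critical zeros are the points with $(x_1,x_2)=a$. There are none if $|a|\geq1$, and then $\Psi(y)$ has genus $0$. If $|a|<1$, which requires $\epsilon=0$, they form a circle.

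Suppose now that $\kappa>0$, so that $|a|<1$. Central projection from the point $(a,0)$ maps the open hemisphere $\{x_1^2+x_2^2+\rho^2=1,\ \rho>0\}$ diffeomorphically onto the plane $\{\rho=1\}$. Hence
$$(u,v,\alpha)=\Big(\frac{\xi^+}{\sqrt\kappa\,\rho},\ \frac{\xi^-}{\sqrt\kappa\,\rho},\ \alpha\Big)$$
is a diffeomorphism from $S^3\setminus C$ onto $\R^2\times S^1$. In these coordinates
$$F_y=\kappa\rho^2\big(u^2-v^2+T(\alpha)\big).$$
The critical zeros off $C$ are the points $(0,0,\alpha)$ where $\alpha$ is a multiple zero of $T$. Thus $|P(y)|\leq g+5$.

If moreover all entries of $r$ are positive, then $T$ has no multiple zero. The four zeros of $F_y|_C$ are simple because $|a|<1$. So $\Psi(y)$ is a closed $C^1$ surface. Off these four points it is $\{u^2=v^2-T(\alpha)\}$, which is the double of the region $\{v^2\geq T(\alpha)\}\subset\R\times S^1$ along its boundary. This region is a cylinder with $g+1$ holes, one over each arc $J_j^+$. Its double is a connected surface of genus $g$ with four punctures. This proves (2).

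\subsection{Continuity}
By the implicit function theorem, as $(y,\epsilon)\to(y_0,\epsilon_0)$ the zero sets converge smoothly on compact subsets of $S^3\setminus P(y_0)$. To prove (3) it remains to bound the area near $P(y_0)$.

The function $\rho^{g+1}F_y$ is a polynomial of degree at most $g+3$ in $\rho$ and the coordinates of $\R^4$. So the sets $\Psi(y)$ are semialgebraic, of dimension at most $2$, with complexity bounded in terms of $g$. Almost every affine 2-plane therefore meets $\Psi(y)$ in a bounded number of points. By the Cauchy--Crofton formula, the area of $\Psi(y)$ in any ball of radius $s$ is $O(s^2)$, uniformly in $(y,\epsilon)$. The set $P(y_0)$ consists of finitely many points and at most one circle, so it is covered by $O(1/s)$ open balls of radius $s$. Every member has area $O(s)$ in their union. This proves (3).

Finally let $\epsilon>0$, so that $|P(y)|\leq g+5$ for all $y$. Each non-isolated zero of $F_y$ is a limit of regular zeros, so it lies in the closure of both $\Omega_y^+$ and $\Omega_y^-$. Near an isolated zero, $F_y$ takes only one sign. Hence $\Psi(y)$ is a punctate surface with sides $\Omega_y^\pm$. The continuity of $F$ gives Definition \ref{def:SS}(2), and the other two conditions were just checked.

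It remains to bound the genus when $\kappa>0$. By smooth convergence, a compact subsurface of $\Psi(y)\setminus P(y)$ embeds in $\Psi(y')$ for all nearby $y'$. We can choose $y'$ as in (2), so the genus is at most $g$. This proves (1). \qed

\section{Proof of Proposition \ref{prop:angle}}\label{sect:angle}

\subsection{Choosing components}
Call the components of $W_y[1]=S^3\setminus H(1,y)$ \emph{chambers}. Write $S=H(1,y)$, and let $P$ be its finite exceptional set. Two chambers are \emph{adjacent} if they border the same component of $S\setminus P$. Adjacent chambers lie on opposite sides of $S$.

The adjacency graph $G_y$ is a tree. It is connected because $S^3\setminus P$ is connected. A cycle in $G_y$ would give a loop in $S^3\setminus P$ that crosses some component of $S\setminus P$ exactly once, transversally. This is impossible, since that component is a properly embedded surface in the simply connected manifold $S^3\setminus P$.

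A \emph{thread} is a path $\gamma$ in $[0,1]\times S^3$ from time $0$ to time $1$, marked with a sign $\pm$. It is \emph{valid} at $y$ if it lies in $W_y^\pm$ for that sign. Let $K$ be the simplicial complex of all finite sets of threads. Let $K_y$ consist of the finite sets of valid threads that end in a single chamber or in two adjacent chambers.

Membership of a given simplex in $K_y$ is an open condition on $y$. Indeed, it is witnessed by finitely many paths in $W_y$, by the signs of $F_y$ at the starting points of the threads, and by at most one short arc crossing $S\setminus P$ once transversally. All of these persist by Definition \ref{def:SS}.

The complex $K_y$ is contractible. By Lemma \ref{lem:back} we can choose one valid thread ending in each chamber, and the chosen threads span a copy of $G_y$ in $K_y$. Moving each vertex linearly to the chosen thread of its chamber is a deformation retraction of $K_y$ onto this tree.

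Lemma \ref{lem:select} now gives functions $\phi_\gamma$, indexed by finitely many threads. Call $\gamma$ \emph{active} at $y$ if $y\in\spt\phi_\gamma$. Then $\sum_\gamma\phi_\gamma>0$ on $Y$, active threads are valid, and
\begin{equation}\label{eq:chamber}
\text{active threads of the same sign end in the same chamber.}
\end{equation}

\subsection{The mean angle}
Fix a sign $\pm$, consider only threads of that sign, and write $f=f_0^\pm$. Let $y\in Y_0$, and let $\gamma,\gamma'$ be active at $y$. A \emph{connector} from $\gamma$ to $\gamma'$ is a path $\omega$ in $\Omega_y^\pm$ from $\gamma(0)$ to $\gamma'(0)$ such that $\gamma^{-1}\cdot\omega\cdot\gamma'$ is homotopic in $W_y$, with ends fixed, to a path in $W_y[1]$.

Connectors exist. By \eqref{eq:chamber} some path $\omega_1$ in $W_y[1]$ joins the ends of the two threads, and we apply Lemma \ref{lem:back}(2) to $\gamma\cdot\omega_1\cdot\gamma'^{-1}$. Reverses and concatenations of connectors are connectors. A connector from $\gamma$ to itself is a surviving loop, so $f$ has winding number $c_0=0$ along it, because $y\in Y_0$.

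We can therefore choose an argument $\theta_\gamma\in\R$ of $f(\gamma(0))$ for each active $\gamma$, so that continuing $\arg f$ along any connector from $\gamma$ to $\gamma'$ takes $\theta_\gamma$ to $\theta_{\gamma'}$. These numbers are unique up to adding a common multiple of $2\pi$. Put
$$\mu=\sum_\gamma\phi_\gamma(y),\qquad \theta=\frac1\mu\sum_\gamma\phi_\gamma(y)\,\theta_\gamma,\qquad \zeta^\pm(y)=\mu e^{i\theta},$$
with $\zeta^\pm(y)=0$ if $\mu=0$. This does not depend on the choices made.

Property (1) holds because $|\zeta^+|+|\zeta^-|$ is the sum of all the $\phi_\gamma$, of both signs. For (2), note that $\theta$ lies between the smallest and the largest $\theta_\gamma$. Along a connector between the corresponding threads, $\arg f$ takes the value $\theta$ at some point $p\in\Omega_y^\pm$.

Finally we check continuity at a point $y_0\in Y_0$. If $\mu(y_0)=0$, it follows from $|\zeta^\pm|=\mu$. Otherwise fix a connector for each pair of threads active at $y_0$. For $y\in Y_0$ near $y_0$, every active thread is also active at $y_0$, and the fixed paths are still connectors. Continue each $\theta_\gamma$ continuously in $y$ as an argument of $f(\gamma(0))$. These numbers remain compatible along the fixed connectors, so they are an allowed choice at $y$. Hence $\zeta^\pm$ is continuous on $Y_0$. Since $Y_0$ is closed, Tietze's theorem extends $\zeta^\pm$ to $Y$. \qed

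\begin{thebibliography}{KKM29}

\bibitem[CS85]{CS85} H. I. Choi and R. Schoen, \emph{The space of minimal embeddings of a surface into a three-dimensional manifold of positive Ricci curvature}, Invent. Math. 81 (1985), 387--394.

\bibitem[Chu25]{Chu25} A. C.-P. Chu, \emph{Minimal surfaces with arbitrary genus in 3-spheres of positive Ricci curvature}, arXiv:2508.06019.

\bibitem[CL24]{CL24} A. C.-P. Chu and Y. Li, \emph{Existence of 5 minimal tori in 3-spheres of positive Ricci curvature}, arXiv:2409.09315.

\bibitem[CLW25]{CLW25} A. C.-P. Chu, Y. Li and Zhihan Wang, \emph{Min-max theory and minimal surfaces with prescribed genus}, arXiv:2507.23239.

\bibitem[CLW26]{CLW26} A. C.-P. Chu, Y. Li and Zhihan Wang, \emph{An enumerative min-max theorem for minimal surfaces}, arXiv:2601.01736.

\bibitem[CSu23]{ChuSun} A. C.-P. Chu and A. Sun, \emph{Genus one singularities in mean curvature flow}, arXiv preprint, 2023.

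\bibitem[HK19]{HK19} R. Haslhofer and D. Ketover, \emph{Minimal 2-spheres in 3-spheres}, Duke Math. J. 168 (2019), 1929--1975. Numbering as in arXiv:1708.06567.

\bibitem[Hat83]{Hat83} A. Hatcher, \emph{A proof of the Smale conjecture, $\mathrm{Diff}(S^3)\simeq O(4)$}, Ann. of Math. 117 (1983), 553--607.

\bibitem[KKM29]{KKM29} B. Knaster, C. Kuratowski and S. Mazurkiewicz, \emph{Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe}, Fund. Math. 14 (1929), 132--137.

\bibitem[LW24]{LW24} X. Li and Zhichao Wang, \emph{Existence of embedded minimal tori in three-spheres with positive Ricci curvature}, arXiv:2409.10391.

\bibitem[MN14]{MN14} F. C. Marques and A. Neves, \emph{Min-max theory and the Willmore conjecture}, Ann. of Math. 179 (2014), 683--782.

\bibitem[McC83]{McC83} J. F. McClendon, \emph{Open subsets of fibrations}, Compositio Math. 49 (1983), 109--119.

\bibitem[Mic56]{Mic56} E. Michael, \emph{Continuous selections II}, Ann. of Math. 64 (1956), 562--580.

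\bibitem[Nas51]{Nas51} J. Nash, \emph{Non-cooperative games}, Ann. of Math. 54 (1951), 286--295.

\bibitem[Smi82]{Smi82} F. R. Smith, \emph{On the existence of embedded minimal 2-spheres in the 3-sphere, endowed with an arbitrary Riemannian metric}, Ph.D. thesis, University of Melbourne, 1982.

\bibitem[WZ23]{WZ23} Zhichao Wang and X. Zhou, \emph{Existence of four minimal spheres in $S^3$ with a bumpy metric}, arXiv preprint, 2023.

\bibitem[Whi89]{Whi89} B. White, \emph{Every three-sphere of positive Ricci curvature contains a minimal embedded torus}, Bull. Amer. Math. Soc. 21 (1989), 71--75.

\end{thebibliography}
\end{document}
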